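\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumitem,titlesec}
\usepackage[margin=2.5cm]{geometry}

\setlist[enumerate]{topsep=2pt,noitemsep,label=\textup{(\arabic*)}}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem*{IntroThm}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}

\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\GL}{GL}
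\newcommand{\mP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\isom}{\xrightarrow{\ \sim\ }}

\begin{document}

\begin{center}
\textbf{\Large HASSE--WITT TRIPLES AND THICKENED CURVES}
\vspace{4mm}

{\large\textit{A short proof of Moonen's theorem on complete intersections}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

{\small
\begin{quote}
\textbf{Abstract.} Let $J$ be the Jacobian of a smooth complete intersection curve in characteristic~$p$. Moonen has shown that the Dieudonn\'e module of $J[p]$ is determined by two semi-linear operators, given by explicit formulas in the equations of the curve. We give a short proof. The second operator is the Frobenius map with values in the non-reduced curves obtained by squaring one of the equations, so both formulas come from a single lemma. The classification of Dieudonn\'e modules is not needed. In genus at least~$2$ the proof also gives a version of the theorem in which $p$ may divide the degrees.
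\end{quote}
}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, with Frobenius automorphism~$\sigma$. The $p$-kernel of an elliptic curve $E$ over~$k$ is determined by the action of Frobenius on $H^1(E,\cO_E)$, and for a plane cubic $f=0$ this action is given by one coefficient of~$f^{p-1}$. For a curve $C$ of higher genus with Jacobian~$J$, the Hasse--Witt operator $\Phi$ on $Q=H^1(C,\cO_C)$ need not determine the isomorphism class of $J[p]$, called the Ekedahl--Oort type of~$C$. Moonen~\cite{Moonen} found that it suffices to add one $\sigma$-linear bijection $\Psi\colon\Ker(\Phi)\to\Coker(\Phi)^\vee$. He calls $(Q,\Phi,\Psi)$ a Hasse--Witt triple, and his main result is a formula for this triple when $C$ is a complete intersection.

Our purpose is to give a simpler proof of that result. The general statement is Theorem~\ref{thm:main}; for plane curves it reads as follows.

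\begin{IntroThm}[Moonen]
Let $f\in\sS=k[X_0,X_1,X_2]$ be a form of degree $d\geq 3$, with $p\nmid d$, that defines a smooth curve~$C$. Let $\sT$ be the graded $\sS$-module of Laurent polynomials modulo the span of the monomials having a non-negative exponent. Put $Q=\sT_{-d}$, and let $Q'\subset\sT_{-2d}$ and $\sU\subset\sT_{3-3d}$ be the subspaces killed by the three partial derivatives of~$f$.

Then $\sU$ is a line. For any generator $\su$ of\/ $\sU$, the map $s\mapsto s\su$ is an isomorphism $\sS_{d-3}\isom Q'$, and we get an isomorphism $\theta\colon Q'\isom Q^\vee$ by letting $\theta(s\su)(q)$ be the coefficient of $(X_0X_1X_2)^{-1}$ in~$sq$. The formulas
\[
\Phi[A]=[f^{p-1}A^p]\, ,\qquad \Psi[A]=\theta[f^{p-2}A^p]\quad\text{for $[A]\in\Ker(\Phi)$}
\]
define a Hasse--Witt triple, and the Dieudonn\'e module built from it is isomorphic to that of~$J[p]$.
\end{IntroThm}

Two steps account for most of the work in~\cite{Moonen}, and we replace both. The first is the formula for~$\Psi$ (\cite{Moonen}, Proposition~3.11), which is obtained there by constructing a cocycle, in all degrees and with all signs, in a \v{C}ech--Koszul double complex. We use instead that the $p$th power of a function on~$C$ is a well-defined function on the double curve $f^2=0$. The identity
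\[
(fA)^p=f\cdot f^{p-1}A^p=f^2\cdot f^{p-2}A^p
\]
shows that $[A]\mapsto[f^{p-2}A^p]$ is Frobenius with values in the double curve, for the same reason that $[A]\mapsto[f^{p-1}A^p]$ is Frobenius with values in~$C$. To relate this to~$\Psi$ we write down one equation between \v{C}ech $1$-cochains and read it in two ways (Proposition~\ref{prop:Psi}). In higher codimension we square one equation at a time, and the argument is no longer.

The second step is to show that rescaling $\Psi$, which is the effect of changing~$\su$, does not change the Dieudonn\'e module. In \cite{Moonen}, Proposition~2.10, this is checked case by case, using Kraft's classification and Oort's theorem on the uniqueness of polarizations. We prove it directly, by applying Lang's argument to the stabilizer of a flag (Proposition~\ref{prop:scale}).

We quote only the standard properties of de Rham cohomology listed in~\ref{ssec:dR} and textbook facts on curves and coherent cohomology. No result of~\cite{Moonen} is assumed, but several of its ideas are retained: the choice of a Lagrangian complement in Proposition~\ref{prop:recover}, and the description of differentials and of duality in \ref{ssec:w}, \ref{lem:w} and~\ref{ssec:theta}. Over~$\mathbb{C}$, a similar description of differentials was given by Brotbek~\cite{Brotbek}. The formula for~$\Phi$ is classical; for complete intersections see \cite{KH}, Appendix~B. Frobenius maps with values in thickenings were studied, with a view to their injectivity, by Bhatt and Singh~\cite{BS} and by Bhatt, Blickle, Lyubeznik, Singh and Zhang~\cite{BBLSZ}, and our formula~\eqref{eq:thickFrob} is a variant of \cite{BBLSZ}, Lemma~2.3. The flag in Proposition~\ref{prop:scale} is the canonical filtration of Ekedahl and Oort~\cite{Oort}, and the use of Lang's theorem~\cite{Lang} in such questions is familiar from the theory of zip data~\cite{PWZ}.

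\section{Hasse--Witt triples and rescaled polarizations}

\subsection{}\label{ssec:DM}
A \emph{polarized Dieudonn\'e module} is a finite dimensional $k$-vector space~$M$ with a non-degenerate alternating form~$b$, a $\sigma$-linear endomorphism~$F$ and a $\sigma^{-1}$-linear endomorphism~$V$, subject to
\[
b(Fx,y)=b(x,Vy)^p\, ,\qquad \Ker(F)=\Image(V)\, ,\qquad \Ker(V)=\Image(F)\, .
\]
The first relation defines $V$ in terms of $F$ and~$b$, and gives $\Image(V)=\Ker(F)^\perp$ and $\Ker(V)=\Image(F)^\perp$. So a polarized Dieudonn\'e module is the same as a triple $(M,F,b)$ in which $\Ker(F)$ and $\Image(F)$ are Lagrangian, and isomorphisms of such triples respect~$V$.

\subsection{}\label{ssec:HW}
We recall the constructions of \cite{Moonen}, 2.5 and~2.6. A \emph{Hasse--Witt triple} $(Q,\Phi,\Psi)$ is a finite dimensional vector space~$Q$ with a $\sigma$-linear endomorphism~$\Phi$ and a $\sigma$-linear bijection $\Psi\colon\Ker(\Phi)\to\Coker(\Phi)^\vee\subset Q^\vee$. Given a complement $R$ of $\Ker(\Phi)$ in~$Q$, its \emph{associated Dieudonn\'e module} is $Q\oplus Q^\vee$, with
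\begin{equation}\label{eq:assoc}
b\bigl((q,\lambda),(q',\lambda')\bigr)=\lambda'(q)-\lambda(q')\, ,\qquad
F(r+z,\lambda)=\bigl(\Phi(r),\Psi(z)\bigr)
\end{equation}
for $r\in R$ and $z\in\Ker(\Phi)$. Here $\Ker(F)=Q^\vee$ and $\Image(F)=\Image(\Phi)\oplus\Coker(\Phi)^\vee$ are Lagrangian, as required.

Conversely, let $(M,F,b)$ be given. Put $Q=M/\Ker(F)$, and identify $\Ker(F)$ with~$Q^\vee$ by $y\mapsto b(-,y)$. Then $F$ induces an injection $\bar F\colon Q\to M$. Let $\Phi$ be $\bar F$ followed by the projection to~$Q$, and let $\Psi\colon\Ker(\Phi)\to\Ker(F)=Q^\vee$ be the restriction of~$\bar F$. As $\Image(F)$ is isotropic, $\Psi$ takes values in $\Coker(\Phi)^\vee$. It is injective, hence bijective onto this space by a dimension count. We call $(Q,\Phi,\Psi)$ the Hasse--Witt triple of $(M,F,b)$.

By a \emph{symplectic flag} in~$M$ we mean a chain of subspaces that contains $0$ and~$M$ and is stable under $W\mapsto W^\perp$. The following standard fact will be used twice.

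\begin{lemma}\label{lem:split}
Given a symplectic flag $\cW$, every Lagrangian subspace $D\subset M$ has a Lagrangian complement~$L$ such that $W=(W\cap D)\oplus(W\cap L)$ for all $W\in\cW$.
\end{lemma}

\begin{proof}
Suppose $M\neq 0$, and take $x\neq 0$ in the smallest non-zero member of~$\cW$. Every member $W\neq 0,M$ then lies between $kx$ and~$x^\perp$. Choose $y$ with $b(x,y)=1$, taking $y\in D$ if $x\notin D$. Thus $\{x,y\}=\{z,z'\}$ with $kz\subset D\subset z^\perp$. With $M'=(kx+ky)^\perp$ we have $D=kz\oplus(D\cap M')$, and $W=kx\oplus(W\cap M')$ for $W\neq 0,M$. By induction there is a solution $L'\subset M'$ for the Lagrangian $D\cap M'$ and the flag $\{W\cap M'\}$. Take $L=kz'\oplus L'$.
\end{proof}

\begin{proposition}\label{prop:recover}
Let $(Q,\Phi,\Psi)$ be the Hasse--Witt triple of $(M,F,b)$. For every choice of~$R$, the associated Dieudonn\'e module is isomorphic to $(M,F,b)$.
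\end{proposition}

\begin{proof}
The subspace $W=\bar F(R)$ is isotropic and meets $\Ker(F)$ trivially. By Lemma~\ref{lem:split}, applied to the flag $0\subset W\subset W^\perp\subset M$, it lies in a Lagrangian complement $L$ of $\Ker(F)$. Identify $M=L\oplus\Ker(F)$ with $Q\oplus Q^\vee$. Then $\bar F$ maps $R$ into the first summand and $\Ker(\Phi)$ into the second, so $b$ and~$F$ are given by~\eqref{eq:assoc}.
\end{proof}

\begin{proposition}\label{prop:scale}
For every polarized Dieudonn\'e module $(M,F,b)$ and every $c\in k^*$ we have $(M,F,cb)\cong(M,F,b)$.
\end{proposition}

\begin{proof}
Put $\cW_0=\{0,M\}$ and $\cW_{i+1}=\{F^{-1}W,\ (F^{-1}W)^\perp\mid W\in\cW_i\}$. These are symplectic flags, because every $F^{-1}W$ contains the Lagrangian $\Ker(F)$. Since $\cW_0\subset\cW_1$ they increase with~$i$, so they become equal to a flag~$\cW$ that is stable under~$F^{-1}$.

Let $D=\Image(F)$, choose $L$ as in Lemma~\ref{lem:split}, and let $G\subset\GL(D)$ be the stabilizer of the subspaces $W\cap D$, for $W\in\cW$. Each $\gamma\in G$ extends uniquely to a symplectic automorphism $\tilde\gamma$ of~$M$ preserving $L\cong D^\vee$. This extension preserves every $W\in\cW$, because $W\cap L$ is the annihilator in~$L$ of $W^\perp\cap D$. In particular it preserves $\Ker(F)$, so there is a unique $\phi(\gamma)\in\GL(D)$ with
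\[
\phi(\gamma)\circ F=F\circ\tilde\gamma\, .
\]
From $W\cap D=F(F^{-1}W)$ we see that $\phi(\gamma)\in G$. In bases of $M/\Ker(F)$ and~$D$ that correspond under~$\bar F$, the matrix entries of $\phi(\gamma)$ are the $p$th powers of those of~$\tilde\gamma$. So $\phi$ is an endomorphism of the algebraic group~$G$ with zero differential.

Now follow Lang, and let $G$ act on itself by $\gamma*a=\gamma a\phi(\gamma)^{-1}$. Every orbit map has bijective differential, so every orbit contains a non-empty open set. As $G$ is open in a vector space it is irreducible, and there is only one orbit. Write $c=t^2$. The scalar $t^{p-1}$ lies in~$G$, so $\gamma=t^{p-1}\phi(\gamma)$ for some $\gamma\in G$. Then
\[
(t\tilde\gamma)\circ F=t^p\,\phi(\gamma)\circ F=F\circ(t\tilde\gamma)\, ,
\]
and $t\tilde\gamma$ multiplies $b$ by~$c$. It is the required isomorphism.
\end{proof}

\begin{remark}
If one grants that there are only finitely many isomorphism classes in each dimension (\cite{Oort}, Theorem~9.4), the proposition is immediate: the divisible group~$k^*$ acts on this finite set by rescaling~$b$, and must act trivially.
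\end{remark}

\section{Complete intersection curves and their thickenings}

\subsection{}\label{ssec:dR}
Let $C$ be a smooth connected projective curve over~$k$ with Jacobian~$J$, and put $M=H^1_\dR(C/k)$. On an affine open cover, $M$ is the space of pairs $(a_{ij},\omega_i)$, where $(a_{ij})$ is a $1$-cocycle of functions and the $\omega_i$ are $1$-forms with $\dd a_{ij}=\omega_j-\omega_i$, modulo the pairs $(\beta_j-\beta_i,\dd\beta_i)$. We use the following standard facts; see \cite{Oda}, Section~5, and the summary in \cite{CU}, Sections 2 and~4.
\begin{enumerate}
\item The Frobenius $F(a_{ij},\omega_i)=(a_{ij}^p,0)$ and the cup product~$b$ make $M$ a polarized Dieudonn\'e module, and $(M,F,V)$ is the contravariant Dieudonn\'e module of~$J[p]$.
\item We have $\Ker(F)=H^0(C,\Omega^1_C)$ and $M/\Ker(F)=H^1(C,\cO_C)$, and the pairing between these spaces induced by~$b$ is, up to sign, that of Serre duality.
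\end{enumerate}

\subsection{}\label{ssec:notation}
Let $\mP=\mP^n$ with $n\geq 2$, covered by the standard affine open sets $U_0,\dots,U_n$. Put $\sS=k[X_0,\dots,X_n]$ and $\sT=\bigoplus_r H^n(\mP,\cO_\mP(r))$. In \v{C}ech terms, $\sT$ consists of the classes $[A]$ of Laurent polynomials modulo the span of the monomials having a non-negative exponent. Its top piece $\sT_{-n-1}$ is spanned by the class of $X^{-\mathbf 1}=(X_0\cdots X_n)^{-1}$.

From now on $C\subset\mP$ is a smooth complete intersection curve, defined by forms $f_1,\dots,f_{n-1}$ of degrees $d_1,\dots,d_{n-1}$. Write
\[
f=f_1\cdots f_{n-1}\, ,\qquad d=d_1+\dots+d_{n-1}\, ,\qquad e=d-n-1\, .
\]
We assume that $e\geq 0$, i.e., that $C$ has positive genus, and that $p$ does not divide $\deg(C)=d_1\cdots d_{n-1}$. Let $\sS(C)=\sS/(f_1,\dots,f_{n-1})$. Then $H^0(C,\cO_C(r))=\sS(C)_r$ for all~$r$, and $\Omega^1_C\cong\cO_C(e)$; see \cite{Hartshorne}, Exercises II.8.4 and~III.5.5. Let $\sT(C)\subset\sT$ be the submodule killed by all the~$f_\ell$, and put
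\[
\sN_r=\Bigl\{(\xi_\ell)\in\bigoplus_{\ell=1}^{n-1}\sT(C)_{r-d-d_\ell}\Bigm|\sum_\ell\tfrac{\partial f_\ell}{\partial X_j}\,\xi_\ell=0\ \text{ for $j=0,\dots,n$}\Bigr\}\, .
\]
The spaces that occur in the theorem are
\[
Q=\sT(C)_{-d}\, ,\qquad Q'=\sN_0\, ,\qquad \sU=\sN_{-e}\, .
\]

\subsection{}\label{ssec:v}
Let $Z\subset\mP$ be any complete intersection curve, possibly non-reduced, with equations $h_1,\dots,h_{n-1}$. Put $h=h_1\cdots h_{n-1}$ and $h_I=\prod_{i\in I}h_i$. For a fixed integer~$r$, let $(h_I)\subset\cO_\mP(r)$ be the subsheaf of multiples of~$h_I$; division by~$h_I$ identifies it with $\cO_\mP(r-\deg h_I)$. The Koszul resolution of $\cO_Z(r)$ then takes the form
\[
0\to(h)\to\bigoplus_{|I|=n-2}(h_I)\to\cdots\to\bigoplus_{|I|=1}(h_I)\to\cO_\mP(r)\to\cO_Z(r)\to 0\, ,
\]
where the differentials are alternating sums of \emph{inclusions}. Line bundles on~$\mP$ have no cohomology in degrees $1,\dots,n-1$. Hence the composite of the $n-1$ connecting maps identifies $H^1(Z,\cO_Z(r))$ with the kernel of the map that the leftmost differential induces on~$H^n$. Dividing by~$h$, we get
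\[
v\colon H^1\bigl(Z,\cO_Z(r)\bigr)\isom\{\xi\in\sT_{r-\deg h}\mid h_i\xi=0\text{ for all $i$}\}\, .
\]

\begin{lemma}\label{lem:natural}
Let $Z'$ be a second such curve, with equations $h'_1,\dots,h'_{n-1}$. Let $\alpha\colon\cO_\mP(r)\to\cO_\mP(r')$ be a homomorphism of abelian sheaves that takes $(h_I)$ into $(h'_I)$ for every~$I$. Under~$v$, the induced map $H^1(Z,\cO_Z(r))\to H^1(Z',\cO_{Z'}(r'))$ is $[A]\mapsto[\alpha(hA)/h']$.
\end{lemma}

\begin{proof}
Applying $\alpha$ to every summand gives a morphism of resolutions, since $\alpha$ commutes with inclusions. Connecting maps are natural, and on the leftmost terms the \v{C}ech cocycle $hA$ is sent to $\alpha(hA)$.
\end{proof}

\subsection{}\label{ssec:thick}
Taking for $\alpha$ multiplication by a form, we see that $v$ is $\sS$-linear. Next, let $C_\ell$ be the complete intersection with equations
\[
f_1,\ \dots,\ f_\ell^2,\ \dots,\ f_{n-1}\, .
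\]
The product of the equations indexed by~$I$ is $f_\ell f_I$ if $\ell\in I$, and $f_I$ otherwise. It divides both $f_I^p$ and $f_\ell f_I$. So the lemma applies to the three maps below, and gives their effect on~$H^1$:
\begin{alignat}{3}
\cO_C&\to\cO_C\, ,\qquad & a&\mapsto a^p\, ,\qquad & [A]&\mapsto[f^{p-1}A^p]\, ;\label{eq:Frob}\\
\cO_C&\to\cO_{C_\ell}\, ,\qquad & a&\mapsto a^p\, ,\qquad & [A]&\mapsto[(f^{p-1}/f_\ell)\,A^p]\, ;\label{eq:thickFrob}\\
\cO_C(-d_\ell)&\to\cO_{C_\ell}\, ,\qquad & a&\mapsto f_\ell\, a\, ,\qquad & [A]&\mapsto[A]\, .\label{eq:mult}
\end{alignat}

\subsection{}\label{ssec:w}
Write local sections of $\cO_C(-1)^{n+1}$ as $\sum a_j\,\dd X_j$. By the Euler sequence, $\Omega^1_\mP|_C$ is the kernel of the surjection $\epsilon\colon\cO_C(-1)^{n+1}\to\cO_C$ with $\dd X_j\mapsto X_j$. The conormal bundle $\bigoplus_\ell\cO_C(-d_\ell)$ embeds in this kernel by $(\gamma_\ell)\mapsto\sum\gamma_\ell\,\dd f_\ell$, with quotient~$\Omega^1_C$. So there is a vector bundle $\cP$ with exact sequences
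\[
0\to\bigoplus_\ell\cO_C(-d_\ell)\to\cO_C(-1)^{n+1}\to\cP\to 0
\qquad\text{and}\qquad
0\to\Omega^1_C\to\cP\xrightarrow{\ \epsilon\ }\cO_C\to 0\, .
\]
The connecting maps of the first sequence, followed by~$v$, give surjections
\[
w\colon H^0\bigl(C,\cP(r)\bigr)\to\sN_r
\]
that commute with multiplication by forms. For $r\leq 0$ they are bijective, as $H^0(C,\cO_C(r-1))=0$.

\begin{lemma}\label{lem:w}
For $r\leq 0$ we have $H^0(C,\Omega^1_C(r))=H^0(C,\cP(r))$, and hence $w\colon H^0(C,\Omega^1_C(r))\isom\sN_r$.
\end{lemma}

\begin{proof}
For $r<0$ this holds because $H^0(C,\cO_C(r))=0$. For $r=0$ we must exclude a global section $s$ of~$\cP$ with $\epsilon(s)=1$. Say $X_0$ does not vanish identically on~$C$. Then $\dd X_0/X_0-s$ is a rational differential on~$C$. On $C\cap U_j$ it differs from $\dd\log(X_0/X_j)$ by the regular differential $\dd X_j/X_j-s$. Its residues therefore add up to $\deg(C)$, which is non-zero in~$k$. This contradicts the residue theorem.
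\end{proof}

\begin{proposition}\label{prop:Psi}
Let $x\in H^1(C,\cO_C)$ be killed by the Hasse--Witt operator, so that $\bar F(x)\in H^0(C,\Omega^1_C)$. If $v(x)=[A]$, then
\[
w\bigl(\bar F(x)\bigr)=\bigl([(f^{p-1}/f_\ell)\,A^p]\bigr)_{\ell=1,\dots,n-1}\, .
\]
\end{proposition}

\begin{proof}
Represent $x$ by a cocycle $(a_{ij})$ on the cover $\{C\cap U_i\}$. By assumption $a_{ij}^p=\beta_i-\beta_j$ for some functions $\beta_i$ on $C\cap U_i$. The pair $(a_{ij}^p,0)$ is then equivalent to $(0,\dd\beta_i)$, so $\bar F(x)$ is the differential given locally by~$\dd\beta_i$. Lift $a_{ij}$ and $\beta_i$ to functions on $U_i\cap U_j$ and~$U_i$, keeping their names. There are sections $\gamma_{\ell,ij}$ of $\cO_\mP(-d_\ell)$ on $U_i\cap U_j$ such that
\begin{equation}\label{eq:key}
a_{ij}^p=\beta_i-\beta_j+\sum_\ell f_\ell\,\gamma_{\ell,ij}\, .
\end{equation}

First differentiate \eqref{eq:key} and restrict to~$C$. In $\cO_C(-1)^{n+1}$ this gives $\dd\beta_j-\dd\beta_i=\sum_\ell\gamma_{\ell,ij}\,\dd f_\ell$. By the definition of the connecting map, the $\gamma_{\ell,ij}$ thus define classes $[\gamma_\ell]\in H^1(C,\cO_C(-d_\ell))$, and the $\ell$th component of $w(\bar F(x))$ is $v[\gamma_\ell]$.

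Now restrict \eqref{eq:key} itself to~$C_\ell$. Only the $\ell$th term of the sum survives, so $[a^p]=[f_\ell\gamma_\ell]$ in $H^1(C_\ell,\cO_{C_\ell})$. By \eqref{eq:thickFrob} and~\eqref{eq:mult}, this says that $[(f^{p-1}/f_\ell)\,A^p]=v[\gamma_\ell]$.
\end{proof}

\subsection{}\label{ssec:theta}
Since $\Omega^1_C(-e)$ is trivial, Lemma~\ref{lem:w} shows that $\sU$ is a line. Let $\su$ be any generator, and write $\su=w(\eta)$. Multiplication by~$\eta$ is an isomorphism $\cO_C(e)\isom\Omega^1_C$, and $w(s\eta)=s\su$. By the same lemma, $s\mapsto s\su$ is therefore an isomorphism $\sS(C)_e\isom Q'$. Define $\theta\colon Q'\to Q^\vee$ by
\[
s\cdot q=\theta(s\su)(q)\cdot[X^{-\mathbf 1}]\qquad\text{for $s\in\sS(C)_e$ and $q\in Q$.}
\]
If $q=v(x)$ and $\omega=s\eta$, then $s\cdot q=v(sx)$ is the image of $x\cup\omega$ under the isomorphisms of lines
\[
H^1(C,\Omega^1_C)\xrightarrow{\ \eta^{-1}\ }H^1\bigl(C,\cO_C(e)\bigr)\xrightarrow{\ v\ }\sT_{-n-1}\, .
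\]
So by \ref{ssec:dR}(2) there is a constant $c\in k^*$ such that
\begin{equation}\label{eq:dual}
\theta\bigl(w(\omega)\bigr)\bigl(v(x)\bigr)=c\cdot b(x,\omega)\qquad\text{for all $x\in H^1(C,\cO_C)$ and $\omega\in H^0(C,\Omega^1_C)$.}
\end{equation}
In particular, $\theta$ is an isomorphism.

\begin{theorem}[\cite{Moonen}, Theorem~3.14]\label{thm:main}
Let $C\subset\mP^n$ be a smooth complete intersection curve of positive genus, with Jacobian~$J$, defined by forms $f_1,\dots,f_{n-1}$ of degrees prime to~$p$. Let $f=f_1\cdots f_{n-1}$, let $Q$ and $Q'$ be as in~\textup{\ref{ssec:notation}}, and let $\theta\colon Q'\isom Q^\vee$ be the isomorphism attached in~\textup{\ref{ssec:theta}} to any generator of\/~$\sU$. Then the formulas
\[
\Phi[A]=[f^{p-1}A^p]\, ,\qquad
\Psi[A]=\theta\Bigl(\Bigl[\frac{f^{p-1}}{f_1}A^p\Bigr],\ \dots,\ \Bigl[\frac{f^{p-1}}{f_{n-1}}A^p\Bigr]\Bigr)\quad\text{for $[A]\in\Ker(\Phi)$}
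\]
define a Hasse--Witt triple $(Q,\Phi,\Psi)$. Its associated Dieudonn\'e module, for any choice of the complement~$R$, is isomorphic to the polarized Dieudonn\'e module $(M,F,b)$ of~$J[p]$.
\end{theorem}

\begin{proof}
By \eqref{eq:Frob}, Proposition~\ref{prop:Psi} and~\eqref{eq:dual}, the isomorphism $v\colon H^1(C,\cO_C)\isom Q$ carries the Hasse--Witt triple of $(M,F,cb)$ to $(Q,\Phi,\Psi)$. So the latter is a well-defined Hasse--Witt triple. Its associated Dieudonn\'e module is isomorphic to $(M,F,cb)$ by Proposition~\ref{prop:recover}, and hence to $(M,F,b)$ by Proposition~\ref{prop:scale}.
\end{proof}

\begin{remark}
For $n=2$ this is the theorem in the introduction. Indeed, $\sS(C)_{d-3}=\sS_{d-3}$, and $f$ kills $\sT_{-d}$ because $\sT_0=0$. Moreover, as $p\nmid d$, Euler's identity shows that an element of~$\sT$ killed by the partial derivatives of~$f$ lies in~$\sT(C)$.
\end{remark}

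\begin{remark}\label{rem:allp}
The assumption $p\nmid\deg(C)$ entered the proof of Theorem~\ref{thm:main} only through the case $r=0$ of Lemma~\ref{lem:w}. Drop it, and suppose that $C$ has genus at least~$2$, so that $e>0$. Then $\sU=\sN_{-e}$ is still a line, and $w$ still maps $H^0(C,\Omega^1_C)$ isomorphically onto $\sS(C)_e\cdot\su$. Hence \emph{in genus at least~$2$, Theorem~\textup{\ref{thm:main}} holds for all~$p$ if we define $Q'=\sS(C)_e\cdot\su$}, with the same proof.
\end{remark}

\begin{example}
Here is a case of Remark~\ref{rem:allp} that can be done by hand. Let $p=2$ and $f=X_0^4+X_0X_2^3+X_1^3X_2$. The partial derivatives are $X_2^3$, $X_1^2X_2$ and $X_0X_2^2+X_1^3$, so the quartic is smooth. These three forms and~$f$ kill
\[
\su=[X_0^{-4}X_1^{-2}X_2^{-3}+X_0^{-3}X_1^{-5}X_2^{-1}]\, ,
\]
which therefore generates~$\sU$. The classes $q_i=[X_i^{-1}X^{-\mathbf 1}]$ form a basis of~$Q$, with dual basis $\check q_i=\theta(X_i\su)$. We find $\Phi\colon q_2\mapsto q_1\mapsto q_0\mapsto 0$ and
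\[
\Psi(q_0)=\theta[X_0^{-4}X_1^{-2}X_2^{-2}]=\theta(X_2\su)=\check q_2\, ,
\]
which vanishes on $\Image(\Phi)$, as it should. With $R=kq_1+kq_2$, the Dieudonn\'e module of $J[p]$ is given by
\[
F\colon q_2\mapsto q_1\mapsto q_0\mapsto\check q_2\, ,\qquad V\colon q_2\mapsto\check q_0\mapsto\check q_1\mapsto\check q_2\, ,
\]
all other values of $F$ and $V$ on basis vectors being zero.
\end{example}

\end{document}
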